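# A short proof of Berry–Esseen bounds for non-instantaneous filters of linear processes

Claude

*Autonomous unpublished manuscript*

Let $X_n=\sum_{i\ge1}a_i\varepsilon_{n-i}$ be a linear process with $|a_i|=O(i^{-\beta})$, $\beta>1/2$. We give a short proof of the Berry–Esseen bounds of Cheng and Ho for partial sums of $K(X_n,\ldots,X_{n+d})$, treating long and short memory together. Each block of summands is conditioned on its own innovations, and the error is controlled by one induction on the order of the Ho–Hsing expansion. The only substantial outside tools are Burkholder's inequality and the Berry–Esseen theorem for independent variables. The rate obtained is faster than the original one. We also weaken a moment assumption that is implicit in the original proof, and show that it cannot be dropped.

## 1. Introduction

Let $\{\varepsilon_t\}$ be centered i.i.d. variables of finite variance, and form the moving average $X_n=\sum_{i\ge1}a_i\varepsilon_{n-i}$, where $|a_i|=O(i^{-\beta})$ and $\beta>1/2$. Given $d\ge0$ and a Borel function $K$ on $\mathbb R^{d+1}$, put $\mathbf X_n=(X_n,\ldots,X_{n+d})$ and $Q_N=\sum_{n=1}^N(K(\mathbf X_n)-\mathrm EK(\mathbf X_n))$. When $\beta<1$ the process may have long memory, and $Q_N$ may grow faster than $\sqrt N$. For $d=0$, Ho and Hsing [7] showed that a root-$N$ central limit theorem is recovered once enough multilinear forms in the innovations are subtracted. Wu [15, 16] later estimated the remainder by a recursion on the order of this expansion. Cheng and Ho [4] allowed any $d$ and obtained a polynomial rate of convergence. Their argument splits the truncation error into five kinds of terms and computes the covariances of each. It then proves a fourth-moment inequality and applies the big and small blocks of Bernstein [1].

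Sharper rates are known under other hypotheses. Bourguin and Tudor [2] treated Gaussian innovations by Stein's method and Malliavin calculus. Hörmann [8] obtained nearly optimal rates when finite-memory approximations converge geometrically. Jirak [9, 10, 11] and Lu, Wang and Zhang [12] reached the rate $N^{-1/2}$. These four papers require at least that the effects of resampling single innovations be summable over the lags. Long memory typically violates this: if $a_i=i^{-\beta}$, the effect of lag $i$ on $X_nX_{n+d}$ has order $i^{-\beta}$.

The contribution of this paper is a short, self-contained proof of Theorems 1 and 2 and Corollary 1 of [4], with a better exponent. Several ingredients are borrowed. The expansion is that of [7], and the idea of inducting on its order is Wu's [15, 16]. Lemma 4.1 is a form of the mixingale inequality of McLeish [13] and Hansen [6]. Conditioning on independent groups of variables goes back to Hájek [5], and projected blocks also appear in Jirak [11]. What we add is Lemma 4.2, which shows that the truncation errors form a mixingale whose constants decay with the truncation level. The level can therefore change from one summand to the next. This removes the small blocks, the covariance computations and the separate moment lemma.

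One point in the statements of [4] needs correction. They place no moment condition on $K(\mathbf X_1)$ itself, and without one no polynomial rate holds (Remark 2). The proof there uses a fourth-moment bound, Lemma 4.2 of [4], which requires $\mathrm EK^4(\mathbf X_1)<\infty$ already for independent $X_n$. We need only a moment of order $8/3$, or of any order above $7/3$ in the long-memory case.

Section 2 contains the conditions, the theorem and two examples. The theorem is proved in Section 3 from two lemmas, which are proved in Section 4.

## 2. Main results

The approach is as follows. Cut time into consecutive blocks of length $m$, with no gaps. Replace the $k$th summand of each block by its conditional expectation given its $k$ most recent innovations. Different blocks then use disjoint innovations, so they are independent. The $k$th summand contributes $O(k^{-\theta})$ to the mean squared error, for a suitable $\theta<1$, and the total is $O(Nm^{-\theta})$. It remains to apply the classical Berry–Esseen theorem and choose $m$.

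### 2.1. Notation and technical conditions

Set $a_i=0$ for $i\le0$ and $A_i=(a_{i-d},\ldots,a_i)$. Then $|A_i|=O(i^{-\beta})$ and $\mathbf X_n=\sum_{i\ge1}A_i\varepsilon_{n+d-i}$. For $1\le\ell\le\infty$, define
$$\mathbf X_{n,\ell}=\sum_{i=1}^{\ell}A_i\varepsilon_{n+d-i},\qquad K_{[\ell]}(x)=\mathrm EK(x+\mathbf X_{1,\ell}).$$
Write $D_i=A_i\cdot\nabla$. For a finite set $S$ of positive integers, write $D_S=\prod_{i\in S}D_i$, the empty product being the identity. For an integer $p\ge0$, put
$$Y_n=K(\mathbf X_n)-\sum_{|S|\le p}D_SK_{[\infty]}(0)\prod_{i\in S}\varepsilon_{n+d-i},\qquad Q_{N,p}=\sum_{n=1}^NY_n. \tag{1}$$
This is the $Q_{N,p}$ of [4], where $D_S$ is denoted by $\mathbf B_{j_1\cdots j_r}$. The term $S=\emptyset$ equals $\mathrm EK(\mathbf X_n)$, so $\mathrm EY_n=0$ and $Q_{N,0}=Q_N$.

We assume the following condition.

**(C1)** There are integers $J\ge1$ and $M\ge2$ such that $K_{[d+1]}$ and its partial derivatives up to order $J+2$ are continuous and bounded in absolute value by $C(1+|x|)^M$, and $\mathrm E|\varepsilon_1|^{4M}<\infty$.

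Both alternatives of condition (C1) in [4] imply this. Take $M=2$ in the bounded case, and replace $M$ by $M\vee2$ in the polynomial case. Condition (C2) of [4] will not be needed.

Throughout, $\|\cdot\|_q$ is the $L^q$ norm and $\Phi$ is the standard normal distribution function. Constants $C$ may change from line to line. They do not depend on the sample size, the block length or any index.

### 2.2. Theorems

**Theorem 1.** *Let $\beta>1/2$, and assume (C1) and $\mathrm EK^2(\mathbf X_1)<\infty$. Let $p\ge0$ be an integer with $J\ge p+1>(2\beta-1)^{-1}$.*

*(i) The limit $\sigma^2=\lim_NN^{-1}\operatorname{var}(Q_{N,p})$ exists and is finite, and $N^{-1/2}Q_{N,p}\xrightarrow{d}N(0,\sigma^2)$.*

*(ii) Suppose also that $\sigma^2>0$, that $\mathrm E|K(\mathbf X_1)|^q<\infty$ for some $q\in(2,3]$, and that for some $\alpha_1>0$*
$$\mathrm E[K(\mathbf X_1)-K(\mathbf X_{1,\ell})]^2=O(\ell^{-\alpha_1}). \tag{2}$$
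*Put $Q'=\alpha_1\wedge(2\beta-1)\wedge((p+1)(2\beta-1)-1)$. Then, for every $\theta\in(0,Q'\wedge1)$,*
$$\sup_x|P(N^{-1/2}Q_{N,p}\le x)-\Phi(x/\sigma)|=O(N^{-s(\theta)}),\qquad s(\theta)=\frac{\theta}{3+2\theta/(q-2)}. \tag{3}$$

**Corollary 1.** *In Theorem 1(ii), suppose that $q\ge8/3$, or that $\beta<1$ and $q>7/3$. Then*
$$\sup_x|P(N^{-1/2}Q_{N,p}\le x)-\Phi(x/\sigma)|=o\big(N^{-Q'/(3(2Q'+1))}\big). \tag{4}$$

**Remark 1.** For $1/2<\beta<1$, Theorem 1(i) and (4) give Theorem 1 of [4]. If $K$ has power rank $p+1$, then the derivatives of $K_{[\infty]}$ of orders $1,\ldots,p$ vanish at $0$. Hence $Q_{N,p}=Q_N$, which gives Corollary 1 of [4]. For $\beta>1$ we may take $p=0$. Then $Q'=\alpha_1\wedge(2\beta-2)$, which gives Theorem 2 of [4].

**Remark 2.** The moment condition in (ii) cannot be omitted. Let $d=0$, $a_1=1$ and $a_i=0$ for $i>1$, with standard normal innovations. Choose an even $K$, vanishing outside $[-1,1]$, such that $\zeta=K(\varepsilon_1)$ is symmetric and $P(|\zeta|>t)=(t\log t)^{-2}$ for large $t$. Then $0<\mathrm E\zeta^2<\infty$ and $K$ is Lebesgue integrable. So $K_{[1]}=K_{[\infty]}$ is even and has bounded derivatives of all orders. Every stated hypothesis of [4] holds, and $Q_{N,p}$ is a sum of independent copies $\zeta_1,\ldots,\zeta_N$ of $\zeta$.

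Suppose the left side of (3) were $O(N^{-s})$ for some $s\in(0,1)$. With $x_N=\sigma(2N\log N)^{1/2}$, Lévy's inequality for symmetric summands would give
$$P\Big(\max_{n\le N}|\zeta_n|>x_N\Big)\le2P(|Q_{N,p}|>x_N)=O(N^{-s}).$$
But the probability on the left has exact order $(\log N)^{-3}$.

**Remark 3.** The moment condition is automatic for bounded $K$. Under (C1) it is also automatic for polynomials, whose degree is then at most $M$. For example, take the lag product $K(\mathbf X_n)=X_nX_{n+d}$, with $3/4<\beta<1$ and $\mathrm E\varepsilon_1^8<\infty$. Here $p=1$, $Q_{N,1}=Q_N$, $\alpha_1=2\beta-1$ and $Q'=4\beta-3$. If $\sigma^2>0$, then (3) with $q=3$ gives every exponent below $(4\beta-3)/(8\beta-3)$. The exponent in [4] is $(4\beta-3)/(24\beta-15)$.

## 3. Proofs

We use two classical results. If $2\le q<\infty$ and the $\Delta_i$ are martingale differences, the inequalities of Burkholder [3] and Minkowski give
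$$\Big\|\sum_i\Delta_i\Big\|_q^2\le C_q\sum_i\|\Delta_i\|_q^2. \tag{5}$$
If $2<q\le3$ and the $W_b$ are independent and centered with $B^2=\sum_b\mathrm EW_b^2>0$, then (Petrov [14], Chapter V)
$$\sup_x\Big|P\Big(\sum_bW_b\le Bx\Big)-\Phi(x)\Big|\le CB^{-q}\sum_b\mathrm E|W_b|^q. \tag{6}$$

Put $\gamma=2\beta-1$. Fix $q\in[2,3]$ with $K(\mathbf X_1)\in L^q$, and fix $\theta$ with
$$0<\theta<1\wedge\gamma\wedge((p+1)\gamma-1).$$
For part (i) we take $q=2$. For part (ii), $q$ and $\theta$ are those of the statement. For $k\ge1$, define
$$Y_n^{(k)}=\mathrm E(Y_n\mid\varepsilon_{n+d-1},\ldots,\varepsilon_{n+d-k}),$$
$$w_k=\big\|K(\mathbf X_1)-\mathrm E(K(\mathbf X_1)\mid\varepsilon_d,\ldots,\varepsilon_{d+1-k})\big\|_2+k^{-\theta/2}.$$
Lemma 4.2 verifies the hypothesis of Lemma 4.1 for $Y_n$ and for $Y_n-Y_n^{(k_n)}$, where the $k_n$ are arbitrary positive integers. Hence
$$\|Q_{N,p}\|_q\le C\sqrt N,\qquad\Big\|\sum_{n=1}^N\big(Y_n-Y_n^{(k_n)}\big)\Big\|_2^2\le C\sum_{n=1}^Nw_{k_n}^2. \tag{7}$$

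**Proof of Theorem 1.** Let $1\le m\le N$. Write each $n\ge1$ as $n=bm+k_n$, with $b\ge0$ and $1\le k_n\le m$. Put
$$\hat Q_N=\sum_{n=1}^NY_n^{(k_n)},\qquad e_m^2=\frac1m\sum_{k=1}^mw_k^2.$$
Martingale convergence gives $w_k\to0$, so $e_m\to0$. There are at most $2N/m$ blocks, so (7) gives
$$\|Q_{N,p}-\hat Q_N\|_2\le Ce_m\sqrt N. \tag{8}$$

Let $W_b$ be the part of $\hat Q_N$ coming from $bm<n\le(b+1)m$. Since $Y_n$ does not involve the $\varepsilon_t$ with $t\ge n+d$, we have
$$W_b=\mathrm E\Big(\sum_{bm<n\le N\wedge(b+1)m}Y_n\ \Big|\ \varepsilon_{bm+d},\ldots,\varepsilon_{bm+m+d-1}\Big).$$
Thus the $W_b$ are independent and centered, and all but possibly the last have the same law. Jensen's inequality, stationarity and (7) give $\|W_b\|_q\le C\sqrt m$. Put $\sigma_m^2=\mathrm EW_0^2/m$ and $v^2=\mathrm E\hat Q_N^2/N$. At most one block is incomplete, so $|v^2-\sigma_m^2|\le Cm/N$ and
$$|v-\sigma_m|\le C(m/N)^{1/2}. \tag{9}$$

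(i) By (8) and (9),
$$\limsup_{N\to\infty}\big|N^{-1/2}\|Q_{N,p}\|_2-\sigma_m\big|\le Ce_m$$
for every $m$. Since $e_m\to0$, the sequence $N^{-1/2}\|Q_{N,p}\|_2$ has a finite limit $\sigma$, and
$$|\sigma-\sigma_m|\le Ce_m. \tag{10}$$
For fixed $m$, the central limit theorem for i.i.d. variables gives $N^{-1/2}\hat Q_N\xrightarrow{d}N(0,\sigma_m^2)$. By (8), for real $t$,
$$\limsup_{N\to\infty}\big|\mathrm Ee^{\mathrm{i}tQ_{N,p}/\sqrt N}-e^{-t^2\sigma_m^2/2}\big|\le C|t|e_m.$$
Letting $m\to\infty$ proves (i).

(ii) Conditional expectation is the best $L^2$ approximation, so (2) gives $w_k\le Ck^{-\theta/2}$. Since $\theta<1$, it follows that $e_m\le Cm^{-\theta/2}$.

Take $m=\lceil N^\lambda\rceil$ with $0<\lambda<1$. By (9) and (10), $|v-\sigma|\le C\{(m/N)^{1/2}+m^{-\theta/2}\}$, which tends to $0$. For large $N$ we therefore have $v\ge\sigma/2$ and $\sup_x|\Phi(x/v)-\Phi(x/\sigma)|\le C|v-\sigma|$. Applying (6) to the $W_b$, and using $q/2-1\le1/2$, we get
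$$\sup_x|P(N^{-1/2}\hat Q_N\le x)-\Phi(x/\sigma)|\le C\{(m/N)^{q/2-1}+m^{-\theta/2}\}.$$
By (8) and Chebyshev's inequality,
$$P\big(N^{-1/2}|Q_{N,p}-\hat Q_N|>m^{-\theta/3}\big)\le Cm^{-\theta/3}.$$
Shifting $x$ by $\pm m^{-\theta/3}$ changes $\Phi(x/\sigma)$ by at most $Cm^{-\theta/3}$. Hence the left side of (3) is at most
$$C\{(m/N)^{q/2-1}+m^{-\theta/3}\}.$$
The choice $\lambda=3(q-2)/(3(q-2)+2\theta)$ makes both terms $O(N^{-s(\theta)})$. $\square$

**Proof of Corollary 1.** Since $s$ is continuous, it suffices to show that $s(Q'\wedge1)>Q'/(3+6Q')$. If $Q'\le1$, which is always so when $\beta<1$, this follows from $2/(q-2)<6$. If $Q'>1$ and $q\ge8/3$, then $s(1)\ge1/6>Q'/(3+6Q')$. $\square$

## 4. Technical lemmas

It remains to prove the two lemmas behind (7). The first is the known mixingale inequality [13, 6], whose proof we include. The second is the only place where the smoothness in (C1) is used.

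**Lemma 4.1.** *Let $q\ge2$ and $\eta>0$, and let $\{Z_n\}$ be adapted to a filtration $\{\mathcal F_n\}_{n\in\mathbb Z}$. Suppose that $\|\mathrm E(Z_n\mid\mathcal F_{n-j})\|_q\le c_n(1+j)^{-1/2-\eta}$ for all $j\ge0$. Then*
$$\Big\|\sum_{n=1}^NZ_n\Big\|_q^2\le C_{q,\eta}\sum_{n=1}^Nc_n^2.$$

**Proof.** For $u=1,2,4,8,\ldots$, put
$$Z_{n,u}=\mathrm E(Z_n\mid\mathcal F_{n-u+1})-\mathrm E(Z_n\mid\mathcal F_{n-2u+1}).$$
Then $Z_n=\sum_uZ_{n,u}$ in $L^q$, and $\|Z_{n,u}\|_q\le2c_nu^{-1/2-\eta}$. As $n$ runs through one residue class modulo $u$, the $Z_{n,u}$ are martingale differences. Apply (5) within each class, and the Cauchy–Schwarz inequality across the $u$ classes. This gives $\|\sum_nZ_{n,u}\|_q\le Cu^{-\eta}(\sum_nc_n^2)^{1/2}$. Now sum over $u$. $\square$

**Lemma 4.2.** *Let $\mathcal F_n=\sigma(\varepsilon_t:t<n+d)$, and let $q$, $\theta$ and $w_k$ be as in Section 3. There is $\eta>0$ such that, for all $j\ge0$ and $k\ge1$,*
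$$\|\mathrm E(Y_n\mid\mathcal F_{n-j})\|_q\le C(1+j)^{-1/2-\eta}, \tag{11}$$
$$\|\mathrm E(Y_n-Y_n^{(k)}\mid\mathcal F_{n-j})\|_2\le Cw_k(1+j)^{-1/2-\eta}. \tag{12}$$

**Proof.** By stationarity we may take $n=1$. Put $\xi_i=\varepsilon_{1+d-i}$ and $\xi_S=\prod_{i\in S}\xi_i$. Let $\mathrm E_I$ denote conditional expectation given $\{\xi_i:i\in I\}$. By independence, $\mathrm E_I\mathrm E_{I'}=\mathrm E_{I\cap I'}$. In this notation, conditioning on $\mathcal F_{1-j}$ is $\mathrm E_{(j,\infty)}$, and $Y_1^{(k)}=\mathrm E_{(0,k]}Y_1$.

Grouping the sets $S$ by their largest element and using (5), we obtain by induction on $r$ that
$$\Big\|\sum_{|S|\le r}c_S\xi_S\Big\|_q^2\le C_r\sum_Sc_S^2 \tag{13}$$
for real coefficients $c_S$.

Put $g=K_{[d+1]}$ and $T=\sum_{i>d+1}A_i\xi_i$. By (5), $T\in L^{4M}$. Fubini's theorem gives $\mathrm E_{(d+1,\infty)}K(\mathbf X_1)=g(T)$ and $K_{[\infty]}(x)=\mathrm Eg(x+T)$. By (C1) and dominated convergence, $D_SK_{[\infty]}(0)=\mathrm E[D_Sg(T)]$ for $|S|\le p$.

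For $-1\le r\le p$, let $\mathcal D_r$ be the finite set of partial derivatives of $g$ of order at most $p-r$, including $g$. For $f$ in the linear span of $\mathcal D_r$, define
$$R_rf=f(T)-\sum_{|S|\le r}\mathrm E[D_Sf(T)]\,\xi_S .$$
In particular $R_{-1}f=f(T)$, and $\mathrm ER_rf=0$ for $r\ge0$. The coefficient of $\xi_S$ is $O(\prod_{i\in S}|A_i|)$, so by (13) the series here and in (1) converge in $L^q$. Since $Y_1-R_pg=K(\mathbf X_1)-g(T)$,
$$\mathrm E_IY_1=\mathrm E_IR_pg\qquad\text{for }I\subset(d+1,\infty). \tag{14}$$

*Step 1: revealing one innovation.* Let $0\le r\le p$, $f\in\mathcal D_r$ and $I\subset(d+1,\infty)$. Let $i>d+1$ lie outside $I$, and write $\delta=\mathrm E_{I\cup\{i\}}-\mathrm E_I$. We claim that
$$\|\delta R_rf-\xi_i\mathrm E_IR_{r-1}(D_if)\|_q\le C|A_i|^2. \tag{15}$$

Condition (C1) gives
$$|f(x+h)-f(x)-h\cdot\nabla f(x)|\le C(1+|x|)^M(|h|^2+|h|^M),$$
$$|\nabla f(x+h)-\nabla f(x)|\le C(1+|x|)^M(|h|+|h|^M).$$
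Indeed, use Taylor's formula when $|h|\le1$, and bound each term separately when $|h|>1$.

Take $h=A_i\xi_i$ and $x=T'=T-A_i\xi_i$. These are independent, and $T'$ is bounded in $L^{4M}$ uniformly in $i$ by (5). Since $M\ge2$, both of
$$\rho=f(T)-f(T')-\xi_iD_if(T'),\qquad\rho'=D_if(T)-D_if(T')$$
have $L^q$ norm at most $C|A_i|^2$. As $T'$ does not involve $\xi_i$, we have $\delta f(T')=0$ and $\delta[\xi_iD_if(T')]=\xi_i\mathrm E_ID_if(T')$. Therefore
$$\delta f(T)=\xi_i\mathrm E_ID_if(T)+(\delta\rho-\xi_i\mathrm E_I\rho').$$
The last term has $L^q$ norm at most $C|A_i|^2$, because $\xi_i$ is independent of $\mathrm E_I\rho'$.

The multilinear parts of (15) cancel exactly. Indeed, $\delta\xi_S=0$ unless $S=S'\cup\{i\}$ with $S'\subset I$, and in that case $\delta\xi_S=\xi_i\xi_{S'}$ and $D_Sf=D_{S'}(D_if)$. This proves (15).

*Step 2: induction on the order.* Put $\kappa_r=r\gamma\wedge2\beta$. We claim that, for $0\le r\le p$, $f\in\mathcal D_r$ and $d+1\le j\le k$,
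$$\|(\mathrm E_{(j,\infty)}-\mathrm E_{(j,k]})R_rf\|_q^2\le Ck^{-\gamma}j^{-\kappa_r}. \tag{16}$$

Assume (16) at all orders below $r$. Then
$$\|\mathrm E_{(j,\infty)}R_{r-1}f_1\|_q^2\le Cj^{-\kappa_r}\qquad\text{for }f_1\in\mathcal D_{r-1}. \tag{17}$$
For $r=0$ this says only that $f_1(T)\in L^q$. For $r\ge1$ it follows from (16) at order $r-1$ with $k=j$, since $\mathrm ER_{r-1}f_1=0$ and $\gamma+\kappa_{r-1}\ge\kappa_r$.

For $i>j$, consider the martingale differences $\Delta_i=(\mathrm E_{(j,i]}-\mathrm E_{(j,i-1]})R_rf$. The function $D_if$ is a combination of $d+1$ members of $\mathcal D_{r-1}$ with coefficients $O(i^{-\beta})$. So (15) with $I=(j,i-1]$, Jensen's inequality and (17) give
$$\|\Delta_i\|_q^2\le C(i^{-2\beta}j^{-\kappa_r}+i^{-4\beta})\le Ci^{-2\beta}j^{-\kappa_r}.$$
The variable in (16) is $\sum_{i>k}\Delta_i$, and $\sum_{i>k}i^{-2\beta}\le Ck^{-\gamma}$. Hence (16) follows from (5).

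*Step 3: conclusion.* Define $\eta$ by $1+2\eta=\gamma+\kappa_p-\theta$. Since $\gamma+\kappa_p=(p+1)\gamma\wedge(2\gamma+1)$, the choice of $\theta$ makes $\eta$ positive.

Let $j\ge d+1$ and $k\ge1$. By (14),
$$\mathrm E_{(j,\infty)}(Y_1-Y_1^{(k)})=(\mathrm E_{(j,\infty)}-\mathrm E_{(j,j\vee k]})R_pg.$$
By (16) and $\theta<\gamma$, the squared $L^q$ norm of this variable is at most
$$C(j\vee k)^{-\gamma}j^{-\kappa_p}\le Ck^{-\theta}j^{-1-2\eta}.$$
This proves (12). The case $k=1$ proves (11), because $\mathrm E_{(j,\infty)}Y_1^{(1)}=\mathrm EY_1=0$.

For the finitely many $j\le d$, (11) holds because $Y_1\in L^q$. For (12), note that $\mathrm E_{(0,k]}$ removes from the series in (1) exactly those terms for which $S$ has an element larger than $k$. By (13),
$$\|Y_1-Y_1^{(k)}\|_2\le\|K(\mathbf X_1)-\mathrm E_{(0,k]}K(\mathbf X_1)\|_2+C\Big(\sum_{i>k}|A_i|^2\Big)^{1/2}\le Cw_k.$$
Jensen's inequality now gives (12). $\square$
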